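\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\mean}[1]{\langle #1\rangle}

\begin{document}

\title[Symmetry and uniqueness of Navier-Stokes flows]{On the symmetry needed for uniqueness of Navier-Stokes flows around a body in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35Q30, 76D05}
\keywords{Stationary Navier-Stokes equation, Plane exterior domain, Uniqueness, Symmetry}

\begin{abstract}
Let $u$ and $v$ be weak solutions of the stationary Navier-Stokes equation in a plane exterior domain $\Omega$, where $u$ satisfies the energy inequality and $\sup(|x|+1)|v(x)|$ is small. Nakatsuka proved that $u=v$ if both solutions have a symmetry which yields the Hardy inequality. We prove that $u=v$ without any symmetry or decay of $u$, provided $\Omega$ and $v$ have two axes of symmetry. One axis is enough if $u$ shares it. Counterexamples show that no other group of symmetries suffices. The proof determines the direction of the net force on the body and uses a test function built from Oseen flows.
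\end{abstract}
\maketitle

\section{Introduction}
We consider the stationary Navier-Stokes equation
\begin{equation}\label{NS}
-\Delta u+u\cdot\nabla u+\nabla p=f,\quad \dv u=0\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\end{equation}
where $\Omega\subset\R^2$ is an exterior domain with Lipschitz boundary. The method of Leray \cite{L} gives a weak solution with the energy inequality
\begin{equation}\label{EI}
\|\nabla u\|_2^2\le(f,u).
\end{equation}
In the plane a finite Dirichlet integral does not control $u$ at infinity. So it is not clear whether Leray's solution tends to zero, even when a small decaying solution with the same force exists.

Symmetry has been the usual remedy. Galdi \cite{G2} and Pileckas-Russo \cite{PR} constructed weak solutions which are symmetric about both coordinate axes and tend to zero in the mean. For small data with all the symmetries of a square, Yamazaki \cite{Y} found a solution $v$ for which $\sup(|x|+1)|v(x)|$ is small. Nakatsuka \cite{N} proved that a weak solution $u$ with \eqref{EI} coincides with such a small solution $v$ if, in a domain symmetric about both axes, $u$ and $v$ satisfy in the same way the condition
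\begin{equation}\label{odd}
\text{each of the two components is odd in $x_1$ or odd in $x_2$.}
\end{equation}
This condition gives the Hardy inequality $\|(u-v)/|x|\|_2\le C\|\nabla(u-v)\|_2$, on which his proof rests. Without it the inequality loses a logarithm. Accordingly, the results without symmetry in \cite{N} and, for the whole plane, in Guillod-Wittwer \cite{GW} require faster decay than $|x|^{-1}$. The uniqueness theorems of Korobkov-Ren \cite{KR} and Guillod-Korobkov-Ren \cite{GKR} concern a prescribed nonzero velocity at infinity.

In this paper we keep the critical decay $|x|^{-1}$ and determine exactly which symmetry is needed. If $\Omega$ and $v$ have two axes of symmetry, then $u$ need not have any. In particular, Yamazaki's solution is the only weak solution with \eqref{EI}, and Leray's approximations converge to it. If $u$ and $v$ have a common symmetry, a single reflection is enough. The Hardy inequality fails in both situations. For every other choice of symmetry groups we construct a counterexample.

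The idea is as follows. Let $F$ be the difference of the net forces which $u$ and $v$ exert on the body. Let $U$ be, roughly, the mean of $u-v$ at the distance where its Reynolds number reaches a fixed size. Beyond this distance we correct $v$ by Oseen flows adapted to the local means of $u$, and we deduce from \eqref{EI} that, essentially, $F\cdot U\le0$. Within this distance the equation is close to the Stokes equation, and the symmetry forces $F\cdot U>0$. The comparison of energies goes back to Miyakawa \cite{M} and \cite{N}. The distinction between a Stokes region and an Oseen region is classical; see \cite{FS,KR}.

Section 2 contains the statements. The net force is studied in Section 3 and the test function is constructed in Section 4. Theorems \ref{T1} and \ref{T2} are proved in Sections 5 and 6.

\section{Main results}
We write $B_r=\{|x|<r\}$ and $\mathcal O=\R^2\setminus\Omega$. Fields on $\Omega$ are extended by zero. The norm of $L^p(D)$ is $\|\cdot\|_{p,D}$, and $D$ is omitted if $D=\R^2$. Let $\dot H^1_{0,\sigma}(\Omega)$ be the completion of the space $C^\infty_{0,\sigma}(\Omega)$ of solenoidal test functions in the norm $\|\nabla\cdot\|_2$. It consists of all solenoidal $u$ with $\nabla u\in L^2$ which vanish on $\mathcal O$. Those with compact support can be approximated with supports in a fixed ball \cite[Sections III.4, III.5]{G1}. The dual space is $\dot H^{-1}_{0,\sigma}(\Omega)$.

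We put $(a\otimes b)_{ij}=a_ib_j$, $a\odot b=a\otimes b+b\otimes a$ and $(\nabla\varphi)_{ij}=\partial_i\varphi_j$. For $\tau\in O(2)$ let $g^\tau(x)=\tau g(\tau^{-1}x)$ for vector fields and $G^\tau(x)=\tau G(\tau^{-1}x)\tau^{-1}$ for tensor fields. We call $g$ invariant under $\tau$ if $g^\tau=g$.

\begin{definition}
Let $f\in\dot H^{-1}_{0,\sigma}(\Omega)$. A weak solution of \eqref{NS} is a field $u\in\dot H^1_{0,\sigma}(\Omega)$ such that $(\nabla u,\nabla\varphi)+(u\cdot\nabla u,\varphi)=(f,\varphi)$ for all $\varphi\in C^\infty_{0,\sigma}(\Omega)$.
\end{definition}

No condition at infinity is imposed.

\begin{theorem}\label{T1}
Let $\Omega$ be an exterior domain with Lipschitz boundary. There is $\delta=\delta(\Omega)>0$ with the following property. Let $u$ and $v$ be weak solutions of \eqref{NS} such that $u$ satisfies \eqref{EI} and
\begin{equation}\label{small}
\sup_{x\in\Omega}(|x|+1)|v(x)|\le\delta .
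\end{equation}
Then $u=v$ in each of the following cases.
\begin{itemize}
\item[(A)] There is a unit vector $e$ such that $\int_{|x|=r}(u-v)\,dS\in\R e$ for almost all $r>0$.
\item[(B)] $\Omega$ and $v$ are invariant under two distinct reflections in $O(2)$.
\end{itemize}
\end{theorem}

\begin{remark}
Under \eqref{odd} the integrals in (A) vanish, so Theorem \ref{T1} contains the theorem of \cite{N}. For (A) it is enough that one component of $u-v$ be odd in one variable. In case (B) nothing is assumed about $u$ except \eqref{EI}.
\end{remark}

\begin{theorem}\label{T2}
Let $\Omega=\{|x|>1\}$, and let $\mathcal G$ be either $SO(2)$ or the group generated by the reflection in the $x_1$-axis. For every $\delta>0$ there is a $\mathcal G$-invariant $v\in C^\infty_{0,\sigma}(\Omega)$ satisfying \eqref{small} such that \eqref{NS} with $f=-\Delta v+v\cdot\nabla v$ has a weak solution $u$ with $\|\nabla u\|_2^2<(f,u)$. In particular $u\ne v$.
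\end{theorem}

The two theorems give a complete classification.

\begin{corollary}
Let $\Omega=\{|x|>1\}$ and let $\mathcal H\subset\mathcal G$ be subgroups of $O(2)$. The following are equivalent.
\begin{itemize}
\item[(i)] For some $\delta>0$, any $\mathcal H$-invariant weak solution $u$ with \eqref{EI} coincides with any $\mathcal G$-invariant weak solution $v$ with \eqref{small} and the same force.
\item[(ii)] $\mathcal H$ is nontrivial, or $\mathcal G$ contains two distinct reflections.
\end{itemize}
\end{corollary}

\begin{proof}
If $I\ne\tau\in\mathcal H$, the integrals in (A) are fixed by $\tau$ and so lie on a line. Hence (ii) implies (i). A group with at most one reflection is contained in $SO(2)$ or is generated by one reflection. So Theorem \ref{T2} gives the converse.
\end{proof}

The next corollary applies in particular to the solution of \cite{Y} for sufficiently small data.

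\begin{corollary}
Let $v$ be a weak solution satisfying \eqref{small} and \textup{(B)}. Let $R_k\to\infty$, and let $u_k$ be any weak solutions in $\Omega\cap B_{R_k}$ with force $f$ and zero boundary values. Then $\nabla u_k\to\nabla v$ in $L^2$.
\end{corollary}

\begin{proof}
We have $\|\nabla u_k\|_2^2=(f,u_k)$. Thus $\{u_k\}$ is bounded, and each weak limit point is a weak solution with \eqref{EI}, hence equals $v$. Since $v\in L^4$, it satisfies the energy equality \cite{N}. Therefore $\|\nabla u_k\|_2^2\to(f,v)=\|\nabla v\|_2^2$.
\end{proof}

\begin{remark}
The solutions $u$ of Theorem \ref{T2} have nonzero limits at infinity, so they do not decide whether decay of $u$ can replace symmetry. Also, \eqref{EI} cannot simply be dropped, as the flows of Finn-Smith \cite{FS} show for $f=v=0$. We do not know whether it can be replaced by decay of $u$. For $f=0$ this is the Liouville problem in a plane exterior domain, which we do not settle.
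\end{remark}

\section{The net force}
We begin with some tools. Fix a radial $\chi\in C_0^\infty(B_1)$ with $\chi=1$ on $B_{1/2}$. For a solenoidal field $g=\nabla^\perp\psi$, normalize $\psi$ to have mean zero on $Z=B_r\setminus B_{r/2}$ and put $T_rg=\nabla^\perp(\chi(x/r)\psi)$. This field is solenoidal, equals $g$ in $B_{r/2}$ and is supported in $B_r$. The operator $T_r$ commutes with $O(2)$, and the Poincar\'e inequality gives, for $1\le p\le\infty$,
\begin{equation}\label{cut}
\|T_rg\|_{p,Z}\le C\|g\|_{p,Z},\qquad \|\nabla T_rg\|_{p,Z}\le C(\|\nabla g\|_{p,Z}+r^{-1}\|g\|_{p,Z}).
\end{equation}
We use the interior estimates for the Stokes equation \cite[Section IV.4]{G1}. In particular, if $-\Delta g+\nabla q=-\dv G$ and $\dv g=0$ in $D$, then $\|\nabla g\|_{p,D'}\le C(\|g\|_{p,D}+\|G\|_{p,D})$ for $D'\Subset D$ and $1<p<\infty$.

For $G$ supported in $\overline{B_1}$ we set $[G]=\||x|^{-1}*|G|\|_4$. Clearly $\|G\|_1\le C[G]$. The Hardy-Littlewood-Sobolev and Stein-Weiss \cite{SW} inequalities give
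\begin{equation}\label{SW}
[G]\le C\|G\|_{4/3},\qquad [G]\le C\||x|G\|_4 .
\end{equation}

The dilation $g\mapsto Rg(R\,\cdot)$ preserves weak solutions and \eqref{EI}. It replaces $\mathcal O$ by $\mathcal O_R=R^{-1}\mathcal O$ and \eqref{small} by $|v|\le\delta/(|x|+R^{-1})$. Fix $R_0$ with $\mathcal O\subset B_{R_0/2}$. For large $R$ define the integer $\ell$ by
\[
\rho:=2^{-\ell-1}\in[R_0/R,2R_0/R).
\]
Let $W\in H^1_{\rm loc}(\R^2)$ be solenoidal and vanish on $\mathcal O_R$. Let $b\in L^4_{\rm loc}(\R^2)$ satisfy
\begin{equation}\label{b}
|b|\le\frac{\delta}{|x|+R^{-1}}+b',\qquad\|b'\|_{4,B_1}\le\varepsilon .
\end{equation}
For compactly supported solenoidal $\varphi\in H^1(\R^2)$ put
\[
\Lambda(\varphi)=(\nabla W-G,\nabla\varphi),\qquad G=b\odot W .
\]
We assume that $\Lambda(\varphi)=0$ whenever $\varphi=0$ on $\mathcal O_R$. Then $\Lambda(\varphi)$ depends only on $\varphi|_{\mathcal O_R}$, so it is defined for all solenoidal $\varphi\in H^1_{\rm loc}$. The \emph{net force} $F\in\R^2$ is given by $\Lambda(c)=-F\cdot c$ for constant vectors $c$. We write $\mean{g}_0$ for the mean of $g$ over $B_1$.

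\begin{proposition}\label{force}
There are $\varepsilon,\kappa\in(0,1)$ and $C$, depending only on $\Omega$, such that the following holds when $\delta$ and $1/\ell$ are small.
\begin{itemize}
\item[(i)] There is $H\in L^2$, supported in $\overline{B_1}$, with
\begin{equation}\label{H}
\Lambda(\varphi)=-F\cdot\mean{\varphi}_0-(H,\nabla\varphi),\qquad [H]\le C|F|+C\rho^{1/2}\|W\|_{4,B_1}.
\end{equation}
The map $\Lambda\mapsto H$ is linear and commutes with the symmetries of $\Omega$.
\end{itemize}
If the means of $W$ over the circles $|x|=r$ lie on a line $\R e$, $|e|=1$, then also:
\begin{itemize}
\item[(ii)] $|F|\le C(\delta+1/\ell)\|W\|_{4,B_1}$.
\item[(iii)] If $0\ne c\in\R e$ and $\|W-c\|_{4,B_1}\le\kappa|c|$, then $F\cdot c\ge\kappa|F||c|>0$.
\end{itemize}
\end{proposition}

\begin{proof}
In this proof $\delta\le\varepsilon$, and the constants do not depend on $\varepsilon$.

\emph{Step 1: local energy balance.} For $0\le j\le\ell$ put $r_j=2^j\rho$, so that $r_\ell=1/2$. Let $Z_0=B_\rho$ and $Z_j=B_{r_j}\setminus B_{r_{j-1}}$ for $j\ge1$. Let $m_j$ be the mean of $W$ over $Z_j$, and let $D_j=\|\nabla W\|_{2,Z_j}$ and $g_j=\|G\|_{2,Z_j}$. Set $m_j=0$ for $j<0$, $m_j=m_\ell$ for $j>\ell$, and $D_{-1}=0$. The Poincar\'e and Sobolev inequalities, the vanishing of $W$ on $\mathcal O_R$ and \eqref{b} give
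\[
|m_j-m_{j-1}|\le C(D_j+D_{j-1}),\qquad g_j\le C(\delta+\varepsilon2^{-(\ell-j)/2})(|m_j|+D_j).
\]
Evaluating $\Lambda$ on $T_{r_j}c$, we get $|F|\le C(D_j+g_j)$. The field $T_{r_j}(W-m_j)$ equals $-m_j$ on $\mathcal O_R$, so $\Lambda$ takes the value $F\cdot m_j$ on it. Hence, by \eqref{cut},
\[
\beta_j:=\int_{B_{r_j}}(\nabla W-G):\nabla W\,dx-F\cdot m_j
\]
satisfies $|\beta_j|\le C(D_j^2+g_j^2)$. With $\beta_{-1}=0$ we obtain
\begin{equation}\label{bal}
F\cdot(m_j-m_{j-1})\ge\tfrac12(D_j^2-g_j^2)-(\beta_j-\beta_{j-1}),\qquad0\le j\le\ell .
\end{equation}

\emph{Step 2: averaging.} Let $k\le\ell$ be an integer, possibly negative. Multiply \eqref{bal} by $\theta^{|j-k|}$ and sum over $j$. After summation by parts, the $\beta_j$ contribute at most
\[
\theta^{\ell-k}|\beta_\ell|+(\theta^{-1}-1)\sum_j\theta^{|j-k|}|\beta_j|.
\]
We fix $\theta\in(1/2,1)$ so close to $1$ that the second term is at most $\frac14\sum_j\theta^{|j-k|}(D_j^2+g_j^2)$. Define
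\begin{gather*}
M_k=\frac{\sum_{j\in\mathbb Z}\theta^{|j-k|}m_j}{\sum_{j\in\mathbb Z}\theta^{|j|}},\qquad \mu_k=M_k-M_{k-1},\qquad N_k^2=\sum_{j=0}^\ell\theta^{|j-k|}D_j^2,\\
\gamma_k=\delta+\varepsilon\theta^{(\ell-k)/2},\qquad s_k=\gamma_k|M_k|+\theta^{(\ell-k)/2}D_\ell .
\end{gather*}
Note that $\mu_k$ is the corresponding average of the increments $m_j-m_{j-1}$. Writing $m_j-m_k$ as a sum of increments and using Young's inequality for convolutions, we find $\sum_j\theta^{|j-k|}|m_j-m_k|^2\le CN_k^2$. It follows that
\begin{equation}\label{mu}
|\mu_k|+|M_k-m_k|\le CN_k
\end{equation}
and $\sum_j\theta^{|j-k|}g_j^2\le C(\varepsilon^2N_k^2+\gamma_k^2|M_k|^2)$. For small $\varepsilon$ we therefore have, with a fixed $C_1>0$,
\begin{align}
N_k^2&\le C_1F\cdot\mu_k+Cs_k^2&&(k\le\ell),\label{N}\\
|F|&\le C(N_k+s_k)&&(0\le k\le\ell).\label{F}
\end{align}
Put $F_*=|F|$ in the proof of (i), and $F_*=|F\cdot e|$ in the proofs of (ii) and (iii), where $\mu_k\in\R e$. By \eqref{mu} and \eqref{N},
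\begin{equation}\label{N2}
N_k\le C(F_*+s_k).
\end{equation}
Since $|M_0|\le CN_0$, this gives for small $\varepsilon$
\begin{equation}\label{inner}
N_0+|M_0|\le C(F_*+\theta^{\ell/2}D_\ell).
\end{equation}
At the other end, let $c\in\R^2$ and $X=\|W-c\|_{4,B_1}+\varepsilon|c|$. The interior estimate in $\{1/8<|x|<1\}$ gives $D_\ell+|m_\ell-c|\le CX$. Then $g_\ell+|F|\le CX$, and \eqref{mu} and \eqref{N2} give $N_\ell\le CX$. Thus
\begin{equation}\label{outer}
|F|+D_\ell+|M_\ell-c|\le C(\|W-c\|_{4,B_1}+\varepsilon|c|).
\end{equation}

\emph{Step 3: proof of} (i). By \eqref{inner} and \eqref{outer} with $c=0$, we have $D_0+g_0\le C\|W\|_{4,B_1}$. Let $\bar\varphi$ be the mean of $\varphi$ over $B_\rho$. Then
\[
|\Lambda(\varphi)+F\cdot\bar\varphi|=|\Lambda(T_\rho(\varphi-\bar\varphi))|\le C\|W\|_{4,B_1}\|\nabla\varphi\|_{2,B_\rho}.
\]
Hence $\Lambda(\varphi)=-F\cdot\bar\varphi-(H_0,\nabla\varphi)$, where $H_0\in L^2(B_\rho)$ is the representative of least norm, and $\|H_0\|_{4/3}\le C\rho^{1/2}\|W\|_{4,B_1}$. Moreover $\bar\varphi-\mean{\varphi}_0=\int h\cdot\nabla\varphi\,dx$ for a bounded radial field $h$, supported in $\overline{B_1}$, with $|h|\le C/|x|$. We take $H=H_0+h\otimes F$ and use \eqref{SW}.

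\emph{Step 4: proof of} (ii). Orient $e$ so that $F\cdot e\ge0$, and identify $M_k$ and $\mu_k$ with their $e$-components. We claim that
\begin{equation}\label{drift}
\mu_k\ge C^{-1}|F|\,1_{\{k\ge0\}}-Cs_k\qquad(k\le\ell).
\end{equation}
Let $C_2$ be large. If $N_k\le C_2s_k$, the claim follows from \eqref{mu} and \eqref{F}. Otherwise \eqref{N} gives $0<N_k^2\le2C_1(F\cdot e)\mu_k$, so $\mu_k>0$. If in addition $k\ge0$, then $|F|\le CN_k$ by \eqref{F}, and so $\mu_k\ge C^{-1}|F|$. This proves \eqref{drift}.

With $\iota_k=\operatorname{sign}M_k$, inequality \eqref{drift} reads
\[
(1+C\iota_k\gamma_k)M_k\ge M_{k-1}+C^{-1}|F|\,1_{\{k\ge0\}}-C\theta^{(\ell-k)/2}D_\ell .
\]
The products $\prod_{i=k}^\ell(1+C\iota_i\gamma_i)^{-1}$ lie between $C^{-1}e^{-C\delta(\ell-k)}$ and $Ce^{C\delta(\ell-k)}$. Also $M_k=O(\theta^{|k|})$ as $k\to-\infty$. For small $\delta$, iteration from $k=-\infty$ therefore gives
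\begin{equation}\label{low}
M_\ell\ge C^{-1}\min\{\ell,1/\delta\}|F|-CD_\ell .
\end{equation}
Together with \eqref{outer} for $c=0$, this is (ii).

\emph{Step 5: proof of} (iii). By \eqref{outer}, $D_\ell+|M_\ell-c\cdot e|\le C(\kappa+\varepsilon)|c|$. For small $\kappa$ and $\varepsilon$, \eqref{low} then shows that $c=|c|e$. Next, \eqref{mu} and \eqref{N2} give $|\mu_k|\le C(F\cdot e+s_k)$. Iterating this from \eqref{inner}, we get $|M_\ell|\le C\ell e^{C\delta\ell}F\cdot e+CD_\ell$. Hence
\[
D_\ell\le|c|\le C\ell e^{C\delta\ell}F\cdot e ,
\]
and in particular $F\cdot e>0$. Finally, \eqref{F} and \eqref{inner} yield
\[
|F|\le C(F\cdot e+\theta^{\ell/2}D_\ell)\le C(1+\ell\theta^{\ell/2}e^{C\delta\ell})F\cdot e\le CF\cdot e
\]
for small $\delta$. We decrease $\kappa$ if necessary.
\end{proof}

From now on $\varepsilon$ and $\kappa$ are fixed, and constants may depend on them.

\section{Construction of a test function}
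This section prepares a test function $z$ close to $v$. Let $A_0=B_1$ and $A_j=B_{2^j}\setminus B_{2^{j-1}}$ for $j\ge1$. Let $\mean{g}_j$ be the mean over $A_j$, and put
\[
\|g\|_{(\gamma)}=\|(1+|x|)^\gamma g\|_4,\qquad\|g\|_*=\sup_{i\ge0}2^{i/2}\|g\|_{4,A_i}.
\]
If $\nabla y\in L^2$, the Poincar\'e and Sobolev inequalities give
\begin{equation}\label{chain}
\|y-\mean{y}_j\|_{4,A_i}\le C2^{i/2}\sum_{k=\min\{i,j\}}^{\max\{i,j\}}\|\nabla y\|_{2,A_k}.
\end{equation}

Let $P$ be the Helmholtz projection. For $0\ne V\in\R^2$ and a tensor $G\in L^2$, let $\zeta=S_VG$ be the solution of the Oseen equation $-\Delta\zeta+V\cdot\nabla\zeta+\nabla q=-\dv G$ given by
\[
S_VG=-P(\nabla\Gamma_V*G),\qquad\Gamma_V(x)=\frac1{2\pi}e^{V\cdot x/2}K_0(|V||x|/2).
\]
Here $K_0$ is the modified Bessel function, and $\Gamma_V$ has the symbol $(|\xi|^2+iV\cdot\xi)^{-1}$. By Plancherel's theorem $\nabla\zeta\in L^2$. If also $\zeta\in L^2$, then
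\begin{equation}\label{oseen}
(\nabla\zeta,\nabla y)=(V\otimes\zeta+G,\nabla y)
\end{equation}
for all solenoidal $y$ with $\nabla y\in L^2$. We put $\mathcal M_Vg=S_V(V\otimes g)$ and $\mathcal M_0=0$.

\begin{lemma}\label{Oseen}
\textup{(i)} For $\gamma\in\{0,\frac9{16}\}$ and all $V$, we have $\|\mathcal M_Vg\|_{(\gamma)}\le C\|g\|_{(\gamma)}$ with $C$ independent of $V$.

\textup{(ii)} Let $\varepsilon/8\le|V|\le4\varepsilon$ and $-\frac7{16}\le\gamma\le\frac9{16}$. If $G$ vanishes outside $A_j$, then $\|S_VG\|_{(\gamma)}\le C2^{(\gamma+3/8)j}\|G\|_2$. For $j=0$ we also have $\|S_VG\|_{(\gamma)}\le C[G]$.
\end{lemma}

\begin{proof}
(i) After a rotation and a dilation, the symbol of $\mathcal M_V$ is $m(\xi)=-i\xi_1(|\xi|^2+i\xi_1)^{-1}P(\xi)$. It satisfies $|\xi^\alpha\partial^\alpha m|\le C$ for $\alpha_1,\alpha_2\le1$. By the weighted Marcinkiewicz theorem of Kurtz \cite{K}, such a multiplier is bounded on $L^p$ with any weight satisfying the Muckenhoupt $A_p$ condition over rectangles parallel to the axes. For $p=4$ this includes $1$, $|x_1|^{9/4}$ and $|x_2|^{9/4}$. So $\mathcal M_V$ is bounded on $L^4$ and on $L^4(|x|^{9/4}dx)$, and these operator norms are unchanged by rotations and dilations.

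(ii) Since $-2<4\gamma<6$, the function $(1+|x|)^{4\gamma}$ is an $A_4$ weight, and $P$ is bounded for $\|\cdot\|_{(\gamma)}$. It remains to estimate $k*|G|$ with $k=|\nabla\Gamma_V|$. The asymptotics of $K_0$ and $K_0'$ give
\[
k(x)\le C|x|^{-1}e^{-(|V||x|-V\cdot x)/4}.
\]
Hence $\|k\|_{p,A_i}\le C2^{(3/(2p)-1)i}$ for $i\ge1$. By the inequalities of Young and H\"older, for $j\ge1$,
\[
\|k*|G|\|_{4,A_i}\le C\|G\|_2\times
\begin{cases}
2^{j/8},&|i-j|\le1,\\
2^{j-5i/8},&i\ge j+2,\\
2^{i/2-j/4},&i\le j-2.
\end{cases}
\]
Here we used the norms of $k$ in $L^{4/3}$, $L^4$ and $L^2$, respectively. We multiply by $2^{\gamma i}$ and sum over $i$. For $j=0$ we use $k\le C/|x|$ when $i\le1$, and the bound $C2^{-5i/8}\|G\|_1$ when $i\ge2$. Finally, $[G]\le C\|G\|_2$.
\end{proof}

\begin{lemma}\label{sum}
Suppose finitely many fields $z_j$, $j\ge0$, satisfy
\begin{equation}\label{zj}
\|z_j\|_{(\gamma)}\le\eta2^{(\gamma-1/2)j}\qquad\text{for }\gamma=0,\tfrac9{16}.
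\end{equation}
Then $\|\sum_jz_j\|_*\le C\eta$, $\|z_j\|_{2,A_i}\le C\eta2^{-|i-j|/16}$, and
\[
\Big\|\sum_j(y-\mean{y}_j)\otimes z_j\Big\|_2\le C\eta\|\nabla y\|_2 .
\]
\end{lemma}

\begin{proof}
Use $\gamma=\frac9{16}$ for $i\ge j$ and $\gamma=0$ for $i<j$. This gives $\|z_j\|_{4,A_i}\le C\eta2^{-i/2-|i-j|/16}$, and so the first two assertions. By \eqref{chain}, the $L^2(A_i)$ norm of the last sum is at most $C\eta\sum_k2^{-|i-k|/16}\|\nabla y\|_{2,A_k}$. We conclude by Young's inequality.
\end{proof}

In the rest of this section, $u$ and $v$ are dilations of weak solutions satisfying \eqref{EI} and \eqref{small}. Put $w=u-v$ and $\mathcal K(v)=\nabla v-v\otimes v\in L^2$. Then $(f,\varphi)=(\mathcal K(v),\nabla\varphi)$ on $\dot H^1_{0,\sigma}$. The field $W=w$ satisfies the equation of Section 3 with $b=v+w/2$ and
\[
\Lambda(\varphi)=(\nabla u-u\otimes u-\mathcal K(v),\nabla\varphi).
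\]
For a large integer $n$ let
\[
\hat v=T_{2^{n+1}}v,\qquad v_j=1_{A_j}\hat v,\qquad\omega_n=2^{-n/2}+\|\mathcal K(v)-\mathcal K(\hat v)\|_2 .
\]
By \eqref{cut}, $|\hat v|\le C\delta/|x|$ and $\omega_n\to0$. For $j\ge1$ and any $V$, both $v_j$ and $\mathcal M_Vv_j$ satisfy \eqref{zj} with $\eta=C\delta$. All constants below are independent of $n$. Given $\zeta$, we write
\[
z=\hat v+\zeta,\qquad y=u-z,\qquad d=\|\nabla y\|_2,\qquad\mathcal N(\zeta)=\hat v\odot\zeta+\zeta\otimes\zeta .
\]
The energy inequality enters only through the following lemma.

\begin{lemma}\label{energy}
If $\zeta$ is solenoidal, $\nabla\zeta\in L^2$ and $\|\zeta\|_{(9/16)}<\infty$, then
\[
d^2+(\nabla\zeta-\mathcal N(\zeta)-y\otimes z,\nabla y)\le\Lambda(y)+\omega_nd .
\]
\end{lemma}

\begin{proof}
For $\varphi=T_rz$, integration by parts gives $(u\otimes u,\nabla\varphi)=-(u\otimes\varphi,\nabla(u-\varphi))$. By \eqref{chain}, $\|u\|_{(-9/16)}<\infty$. So \eqref{cut} shows that $u\otimes\varphi\to u\otimes z$ and $\nabla\varphi\to\nabla z$ in $L^2$ as $r\to\infty$. Hence
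\[
\Lambda(z)=(\nabla u-\mathcal K(v),\nabla z)+(u\otimes z,\nabla y).
\]
Inequality \eqref{EI} says that $(\nabla u-\mathcal K(v),\nabla u)\le0$, and $\Lambda(u)=0$. Subtracting, we get $(\nabla u-\mathcal K(v)-u\otimes z,\nabla y)\le\Lambda(y)$. It remains to insert $u=y+\hat v+\zeta$.
\end{proof}

A first choice of $\zeta$ shows that $w$ is small near the body.

\begin{lemma}\label{crude}
In the original variables, $\|w\|_{4,B_r}\le C(\Omega,r)\delta$ for every $r$, provided $\delta$ is small in terms of $\Omega$.
\end{lemma}

\begin{proof}
After a fixed dilation we have $\mathcal O\subset B_{1/4}$ and $|v|\le C\delta/(1+|x|)$. For $j\ge1$ put $V_j=\mean{u-\hat v}_j$ and $z_j=v_j+\mathcal M_{V_j}v_j$. Let $\zeta=\sum_{j\ge1}\mathcal M_{V_j}v_j$. Then $\|\zeta\|_*\le C\delta$ and $V_j=\mean{y}_j+O(\delta2^{-j})$. Since $y=-\zeta$ on $\mathcal O$,
\begin{equation}\label{yloc}
\|y\|_{4,B_r}\le C(\Omega,r)(d+\delta),\qquad|V_j|\le Cj(d+\delta).
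\end{equation}
By \eqref{oseen}, $\zeta$ solves the Stokes equation with the tensor $\sum_jV_j\otimes z_j$. Since $z=1_{B_1}v+\sum_jz_j$, Lemma \ref{sum} gives
\[
\Big\|\sum_jV_j\otimes z_j-\mathcal N(\zeta)-y\otimes z\Big\|_2+\Big\|\sum_jV_j\otimes z_j\Big\|_{2,B_1}\le C\delta(d+\delta).
\]
The interior estimate now shows that $\|\nabla\zeta\|_{2,B_{1/2}}\le C\delta(1+d)$, and so $\|\nabla w\|_{2,B_{1/2}}\le C(d+\delta)$. With $\varphi=T_{1/2}\zeta$ we have $\|\varphi\|_4\le C\delta$, $\|\nabla\varphi\|_2\le C\delta(1+d)$ and
\[
|\Lambda(y)|=|\Lambda(\varphi)|=|(\nabla w-w\otimes v,\nabla\varphi)+(u\cdot\nabla w,\varphi)|\le C\delta(1+d)(d+\delta).
\]
Lemma \ref{energy} yields $d^2\le C\delta(1+d)(d+\delta)+\omega_nd$, whence $d\le C(\delta+\omega_n)$. We use \eqref{yloc} and let $n\to\infty$.
\end{proof}

The error $C\delta$ in this lemma does not vanish with $w$. To remove it we let $\zeta$ solve a nonlinear equation.

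\begin{proposition}\label{test}
Suppose that $\|w\|_{4,B_1}=\varepsilon$, and that $\Lambda$ has the representation in \eqref{H} with $\delta+[H]\le\eta$, where $\eta$ is small. For every large $n$ there is a solenoidal $\zeta$ with $\|\zeta\|_{4,B_1}\le C\eta$ such that, with $U=\mean{y}_0$,
\begin{equation}\label{main}
\tfrac12d^2+F\cdot U\le C\omega_n^2 .
\end{equation}
If $v$ is invariant under a reflection $\tau$ and $e$ is a unit normal to its axis, then
\begin{equation}\label{sym}
\|\zeta-\zeta^\tau\|_{4,B_1}\le C\eta\big(|U\cdot e|+d+\omega_n+\|w-w^\tau\|_{4,B_1}\big)+C[H-H^\tau].
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the equation for $\zeta$.} We have $|\mean{w}_0|\le\varepsilon$. Put $a=0$ if $|\mean{w}_0|\ge\varepsilon/2$, and $a=(2\varepsilon,0)$ otherwise. Let $J$ be the least $j\ge1$ such that $j=n$ or $|\mean{w}_j|\notin[\varepsilon/4,2\varepsilon]$. Let $E=1_{B_1}w\otimes v-H$. Then $E\in L^2$, and $[E]\le C\eta$ by \eqref{SW}. We seek $\zeta$ with $\zeta=\sum_{j\ge0}\zeta_j$, where
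\begin{align*}
\zeta_0&=S_{V_0}\big(E+1_{A_0}(v\otimes\zeta+\zeta\otimes\zeta)\big),&V_0&=\mean{y}_0+a,\\
\zeta_j&=S_{V_j}\big(V_j\otimes v_j+1_{A_j}\mathcal N(\zeta)\big),&V_j&=\mean{y}_j&&(1\le j<J),\\
\zeta_j&=\mathcal M_{V_j}v_j,&V_j&=\mean{u-\hat v}_j&&(j\ge J).
\end{align*}
The sum is finite, and its part $\zeta^\infty=\sum_{j\ge J}\zeta_j$ does not depend on $\zeta$.

Suppose that $\|\zeta\|_*\le C_0\eta$ and that $\eta$ is small in terms of $C_0$. For $j<J$ we have $\mean{y}_j=\mean{w-\zeta}_j$, so $\varepsilon/8\le|V_j|\le4\varepsilon$. Also $\|\mathcal N(\zeta)\|_{2,A_j}\le C(1+C_0)^2\eta^22^{-j}$ for $j\ge1$. By Lemma \ref{Oseen} and \eqref{SW}, the $\zeta_j$ satisfy \eqref{zj} with $C\eta$ in place of $\eta$, where $C$ is independent of $C_0$. By Lemma \ref{sum} we can fix $C_0$ so that $\zeta\mapsto\sum_j\zeta_j$ maps the set $\{\|\zeta\|_*\le C_0\eta\}$ into itself.

\emph{Step 2: a Lipschitz estimate.} For $j<J$, regard $\zeta_j=S_{V_j}G_j$ as a function of $(V_j,E,\zeta)$. Let $(\tilde V_j,\tilde E,\tilde\zeta)$ be other data with the same bounds. Comparing symbols, we find
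\[
\zeta_j-\tilde\zeta_j=S_{V_j}\big(G_j-\tilde G_j+(V_j-\tilde V_j)\otimes\tilde\zeta_j\big).
\]
We split the tensor over the sets $A_i$ and apply Lemma \ref{Oseen}(ii) with $\gamma=-\frac7{16}$, which gives the factor $2^{-i/16}$. The estimates needed are
\begin{gather*}
\|\tilde\zeta_j\|_{2,A_i}\le C\eta2^{-|i-j|/16},\qquad\|v_j\|_2\le C\eta\quad(j\ge1),\\
\|\mathcal N(\zeta)-\mathcal N(\tilde\zeta)\|_{2,A_j}\le C\eta\|\zeta-\tilde\zeta\|_{(-7/16)}\quad(j\ge1),
\end{gather*}
and \eqref{SW} for $j=0$. We obtain
\begin{equation}\label{lip}
\sum_{j<J}\|\zeta_j-\tilde\zeta_j\|_{(-7/16)}\le C\eta\sum_{j<J}2^{-j/20}|V_j-\tilde V_j|+C\eta\|\zeta-\tilde\zeta\|_{(-7/16)}+C[E-\tilde E].
\end{equation}
Since $|\mean{\zeta-\tilde\zeta}_j|\le C\|\zeta-\tilde\zeta\|_{(-7/16)}$, the map of Step 1 is a contraction for $\|\cdot\|_{(-7/16)}$. The set $\{\|\zeta\|_*\le C_0\eta\}$ is complete for this norm. So there is a fixed point $\zeta$, and it satisfies the hypotheses of Lemma \ref{energy}.

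\emph{Step 3.} We claim that
\begin{equation}\label{aJ}
|a|+2^{-J/2}\le C(d+\omega_n).
\end{equation}
If $a\ne0$, then $\|w-\mean{w}_0\|_{4,B_1}\ge(1-\pi^{1/4}/2)\varepsilon\ge\varepsilon/3$. As $w=y+\zeta$ in $B_{2^n}$ and $\eta$ is small, $d\ge C^{-1}$. If $a=0$ and $J<n$, then $|\mean{w}_J-\mean{w}_0|\ge\varepsilon/4$, so $Jd\ge C^{-1}$ by \eqref{chain}. If $J=n$, then $2^{-J/2}\le\omega_n$. This proves \eqref{aJ}.

\emph{Step 4: proof of \eqref{main}.} Put $z_0=\zeta_0$ and $z_j=v_j+\zeta_j$ for $j\ge1$, so that $z=1_{B_1}v+\sum_jz_j$. By \eqref{oseen}, and since $w=y+\zeta$ in $B_1$,
\[
(\nabla\zeta,\nabla y)=\Big(\sum_jV_j\otimes z_j+1_{B_{2^{J-1}}}\mathcal N(\zeta)+1_{B_1}y\otimes v-H,\nabla y\Big).
\]
Insert this and \eqref{H} into Lemma \ref{energy}. The terms $H$ and $1_{B_1}y\otimes v$ cancel, and we get
\[
d^2+F\cdot U\le(\|\mathcal E\|_2+\omega_n)d,\qquad\mathcal E=\sum_j(y-V_j)\otimes z_j+1_{\{|x|\ge2^{J-1}\}}\mathcal N(\zeta).
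\]
The difference $V_j-\mean{y}_j$ is $a$ for $j=0$, zero for $1\le j<J$, and $O(\eta2^{-j})$ for $j\ge J$. By Lemma \ref{sum} and \eqref{aJ},
\[
\|\mathcal E\|_2\le C\eta(d+|a|+2^{-J})\le C\eta(d+\omega_n).
\]
This gives \eqref{main}.

\emph{Step 5: proof of \eqref{sym}.} Since $\hat v$ is invariant under $\tau$, the fields $\zeta_j^\tau$, $j<J$, correspond to the data $(\tau V_j,E^\tau,\zeta^\tau)$. We have
\begin{gather*}
|V_j-\tau V_j|=2|V_j\cdot e|\le2|U\cdot e|+C(1+j)d+2|a|,\\
[E-E^\tau]\le C\delta\|w-w^\tau\|_{4,B_1}+[H-H^\tau],\qquad\|\zeta^\infty\|_4\le C\delta2^{-J/2}.
\end{gather*}
Now \eqref{sym} follows from \eqref{lip} and \eqref{aJ}, after absorbing $C\eta\|\zeta-\zeta^\tau\|_{(-7/16)}$.
\end{proof}

\section{Proof of Theorem \ref{T1}}
Suppose that $w=u-v\ne0$. The function $r^{1/2}\|w\|_{4,B_r}$ is continuous and grows from $0$ to $\infty$. Choose $R$ at which it equals $\varepsilon$. By Lemma \ref{crude}, $R$ is as large as we wish when $\delta$ is small in terms of $\Omega$. We dilate by $R$, so that $\|w\|_{4,B_1}=\varepsilon$. Then Proposition \ref{force} applies to $W=w$ and $b=v+w/2$. Let $F$ and $H$ be the corresponding force and tensor; they do not depend on $n$. Put $\eta=C(\delta+1/\ell)$ with a large constant $C$. This number is as small as we wish.

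We first check that
\begin{equation}\label{FH}
\delta+|F|+[H]\le\eta .
\end{equation}
In case (A) this follows from Proposition \ref{force}(i) and (ii).

In case (B), the closure of the group generated by the two reflections preserves $\Omega$ and $v$. It contains a finite dihedral group with at least two reflections. Choose a unit normal $e$ to the axis of each reflection $\tau$ of this finite group, and let $\operatorname{Av}$ denote the average over these normals. The axes are equally spaced, so
\begin{equation}\label{frame}
\xi\cdot\xi'=2\operatorname{Av}(\xi\cdot e)(\xi'\cdot e)\qquad(\xi,\xi'\in\R^2).
\end{equation}
The field $W_e=(w-w^\tau)/2$ satisfies the hypotheses of Section 3 with $b=v+(w+w^\tau)/2$. Its means over circles lie in $\R e$, its force is $(F\cdot e)e$, and its tensor is $(H-H^\tau)/2$. By Proposition \ref{force},
\begin{equation}\label{We}
|F\cdot e|+[H-H^\tau]\le C(\delta+1/\ell)\|W_e\|_{4,B_1}.
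\end{equation}
Now \eqref{frame} bounds $|F|$, and Proposition \ref{force}(i) for $w$ gives \eqref{FH}.

In both cases we may thus take $\zeta$, $d$ and $U$ from Proposition \ref{test}. Since $|U|\le C$, \eqref{main} and \eqref{FH} give $d^2\le C\eta$ for large $n$. Consequently,
\begin{equation}\label{U}
\|w-U\|_{4,B_1}\le C\eta^{1/2},\qquad|U|\ge\varepsilon/2 .
\end{equation}

\emph{Case} (A). The vector $c=\mean{w}_0$ lies in $\R e$, and $|c-U|\le C\eta$. By \eqref{U}, Proposition \ref{force}(iii) applies. Hence $F\ne0$ and
\[
F\cdot U\ge(\kappa|c|-C\eta)|F|\ge\kappa\varepsilon|F|/4 .
\]
This contradicts \eqref{main} as $n\to\infty$.

\emph{Case} (B). Fix one of the normals $e$ and put $c=(U\cdot e)e$. In $B_1$,
\[
2(W_e-c)=(y-U)-(y-U)^\tau+\zeta-\zeta^\tau .
\]
By \eqref{sym} and \eqref{We},
\[
\|W_e-c\|_{4,B_1}\le C(d+\omega_n)+C\eta|c| .
\]
Let $C_3$ be large. If $|U\cdot e|>C_3(d+\omega_n)$, then Proposition \ref{force}(iii) applies to $W_e$ and gives
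\begin{equation}\label{pos}
(F\cdot e)(U\cdot e)>0 .
\end{equation}
Otherwise $\|W_e\|_{4,B_1}\le C(d+\omega_n)$, and \eqref{We} gives $|F\cdot e||U\cdot e|\le C\eta(d+\omega_n)^2$. In either case,
\[
(F\cdot e)(U\cdot e)\ge|F\cdot e||U\cdot e|-C\eta(d^2+\omega_n^2).
\]
We average over $e$ and use \eqref{frame} and \eqref{main} to obtain
\begin{equation}\label{end}
\tfrac14d^2+2\operatorname{Av}|F\cdot e||U\cdot e|\le C\omega_n^2 .
\end{equation}
In particular $d\to0$ as $n\to\infty$. By \eqref{frame} and \eqref{U}, there is a fixed $e$ with $|U\cdot e|\ge\varepsilon/4$ for infinitely many $n$. For large such $n$ we have \eqref{pos}, so $F\cdot e\ne0$. But then the left side of \eqref{end} does not tend to zero. This contradiction proves Theorem \ref{T1}. \qed

\section{Proof of Theorem \ref{T2}}
We construct a flow with velocity $U$ at infinity whose net force $F$ satisfies $F\cdot U<0$. We may assume that $\delta$ is small.

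Let $b\in C^\infty_{0,\sigma}(\R^2\setminus\{0\})$ with $|x||b|\le\delta$, and write $b_r=r^{-1}b(\cdot/r)$. We use the Calder\'on-Zygmund estimate and the Hardy inequality $\|s/|x|\|_{3/2}\le C\|\nabla s\|_{3/2}$. They show that for each $G\in L^{3/2}$ the equation
\begin{equation}\label{lin}
-\Delta s+\nabla q=-\dv(b\odot s+G),\qquad\dv s=0
\end{equation}
has a unique solution $s\in L^6$ with $\nabla s\in L^{3/2}$, and that $\|s\|_6+\|\nabla s\|_{3/2}\le C\|G\|_{3/2}$. Let $\mathcal R_bh$ be the solution for $G=b\odot h$. By interior estimates, $\mathcal R_b$ is bounded from $L^3(\operatorname{supp}b)$ to $W^{1,3}_{\rm loc}$. Define the matrix $\Pi_b$ by $\Pi_bc=c+(\mathcal R_bc)(0)$ for $c\in\R^2$.

\begin{lemma}\label{transfer}
Let $\Pi=-I$ if $\mathcal G=SO(2)$, and let $\Pi=\operatorname{diag}(p,1/p)$ with any $p>0$ in the other case. Then $\Pi$ is a limit of matrices $\Pi_b$ with $b$ invariant under $\mathcal G$ and $|x||b|\le\delta$.
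\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{comp}
\Pi_{b+b'_r}\to\Pi_{b'}\Pi_b\qquad(r\to0)
\end{equation}
for any two fields $b,b'$ as above. For small $r$ the supports of $b$ and $b'_r$ are disjoint, so $|x||b+b'_r|\le\delta$. Put $h=c+\mathcal R_bc$, write $c+\mathcal R_{b+b'_r}c=h+s$, and let $s^0=\mathcal R_{b'}(h(0))$. Then $s(r\,\cdot)-s^0$ solves \eqref{lin} with the coefficient $b_{1/r}+b'$ and with
\[
G=b'\odot(h(r\,\cdot)-h(0))+b_{1/r}\odot s^0 .
\]
This tensor tends to zero in $L^{3/2}$, because $h$ is continuous, $s^0/|x|\in L^{3/2}$, and the support of $b_{1/r}$ recedes to infinity. Near the origin, $s(r\,\cdot)-s^0$ solves the homogeneous Stokes equation. Hence $s(0)\to s^0(0)$, which is \eqref{comp}.

For any fixed $b\in C^\infty_{0,\sigma}(\R^2\setminus\{0\})$, the Neumann series gives, as $t\to0$,
\[
\Pi_{tb}=I+t\mathsf L+O(t^2),\qquad\mathsf Lc=-\frac1{2\pi}\int\frac{c\cdot x}{|x|^2}\,b(x)\,dx .
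\]
Let $g\in C_0^\infty(0,\infty)$ be nonnegative and nonzero. For $b=g(|x|)x^\perp$, the vector $\mathsf Lc$ is a fixed nonzero multiple of $c^\perp$. For $b=\nabla^\perp(g(|x|)x_1x_2)$, integration by parts shows that $\mathsf L$ is a nonzero multiple of $\operatorname{diag}(1,-1)$. After multiplying $b$ by a constant, we have $\Pi=e^{\mathsf L}=\lim_{N\to\infty}(\Pi_{b/N})^N$. For large $N$ we have $|x||b|/N\le\delta$, and we apply \eqref{comp} $N-1$ times.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We work outside a small disc $B_\rho$ and take $v=ta+b_r$. Here $b$ comes from Lemma \ref{transfer}, $a\in C^\infty_{0,\sigma}(\{|x|>1\})$ is $\mathcal G$-invariant, $t$ is small, and $\operatorname{supp}b_r\subset B_{1/8}\setminus\overline{B_\rho}$. We write $o(1)$ for quantities which tend to zero when first $\rho\to0$ and then $r\to0$.

\emph{Step 1: the inner correction.} Let $Y$ be the space of solenoidal fields in $W^{1,3}(B_1)\subset C^{1/3}$. By scaling,
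\begin{equation}\label{Rr}
\|\nabla\mathcal R_{b_r}h\|_{3/2}+|(h+\mathcal R_{b_r}h)(0)-\Pi_bh(0)|\le C(b)\,r^{1/3}\|h\|_Y .
\end{equation}
For $g\in Y$, let $Q_\rho g$ minimize the Dirichlet integral among the solenoidal fields in $H^1_0(B_1)$ which equal $-g$ on $B_\rho$. By symmetry, $(\nabla Q_\rho c,\nabla Q_\rho c')=\lambda_\rho\,c\cdot c'$ for constant vectors. The number $\lambda_\rho$ is comparable to $1/|\log\rho|$. The lower bound comes from the capacity of $B_\rho$, and the upper bound from a logarithmic cutoff of the stream function. The competitor $-T_{2\rho}(g-g(0))$ shows that
\begin{equation}\label{Q}
\|\nabla Q_\rho(g-g(0))\|_2\le C\rho^{1/3}\|g\|_Y .
\end{equation}
Thus the norm of $Q_\rho:Y\to H^1_0(B_1)$ tends to zero with $\rho$. For $h\in Y$ and small $\rho$, we can therefore solve the linear system
\[
s^1=\mathcal R_{b_r}(h+s^2),\qquad s^2=Q_\rho(h+s^1).
\]
As $\rho\to0$, we have $s^2\to0$ in $H^1_0(B_1)$ and $s^1\to\mathcal R_{b_r}h$ in $Y$, uniformly for $\|h\|_Y\le1$.

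Put $s=T_{1/2}(s^1+s^2)$. Then $h+s=0$ on $B_\rho$, and outside $\overline{B_\rho}$
\[
-\Delta s+\nabla q=-\dv(b_r\odot(h+s))+k .
\]
Here $k$ is linear in $h$ and is supported in $\{1/4\le|x|\le1/2\}$. It arises from cutting off a solution of the homogeneous Stokes equation and its pressure. By \eqref{Rr} and interior estimates,
\begin{equation}\label{sk}
\|s\|_6+\|\nabla s\|_{3/2}+\|k\|_\infty\le o(1)\|h\|_Y .
\end{equation}

\emph{Step 2: the outer problem.} Let $|U|=1$. By \cite[Theorem VII.4.1]{G1}, for $g\in L^{6/5}$ the Oseen equation $-\Delta\zeta+U\cdot\nabla\zeta+\nabla q=g$, $\dv\zeta=0$ in $\R^2$ has a solution, linear in $g$, with
\[
\|\zeta\|_X:=\|\zeta\|_6+\|\zeta\cdot U^\perp\|_3+\|\nabla\zeta\|_2+\|U\cdot\nabla\zeta\|_{6/5}+\|\nabla^2\zeta\|_{6/5}\le C\|g\|_{6/5}.
\]
We have $\|\zeta\|_Y\le C\|\zeta\|_X$. Splitting $\zeta$ along $U$ and $U^\perp$, as in \cite[Chapter XII]{G1}, gives $\|\zeta\cdot\nabla\zeta'\|_{6/5}\le C\|\zeta\|_X\|\zeta'\|_X$. With $s$ and $k$ depending on $h$ as in Step 1, consider in $\R^2$ the equation
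\[
-\Delta h+h\cdot\nabla h+t\dv(a\odot h)+\nabla q=-k-h\cdot\nabla s-s\cdot\nabla h-s\cdot\nabla s .
\]
By \eqref{sk}, the right side is a polynomial map from $Y$ to $L^{6/5}$ with coefficients $o(1)$. For small $t$, the contraction principle in $X$ gives a solution $h=U+\zeta$ with
\begin{equation}\label{h0}
h(0)=U+t(\mathcal M_Ua)(0)+O(t^2)+o(1).
\end{equation}
The constant in $O(t^2)$ depends only on $a$. Then $u=v+h+s$ vanishes on $B_\rho$, has a finite Dirichlet integral, and is a weak solution outside $\overline{B_\rho}$ for $f=-\Delta v+v\cdot\nabla v$.

\emph{Step 3: the energy.} Define $\Lambda$ and $F$ for $u$ and $v$ as before. We have $u-U\in L^6$ and $u\cdot\nabla u\in L^{6/5}$. Evaluating $\Lambda$ on $T_R(u-U)$ and letting $R\to\infty$, we get
\[
F\cdot U=\Lambda(u-U)=\|\nabla u\|_2^2-(f,u)+(u\cdot\nabla u,u-U).
\]
The last term vanishes. Indeed, put $\varphi=u-U$. Integration along lines parallel to $U$ gives $(U\cdot\nabla\varphi,\varphi)=0$. Also $(\varphi\cdot\nabla\varphi,\varphi)=0$, because $R^{-1}\int_{R<|x|<2R}|\varphi|^3dx\to0$.

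The equations for $h$ and $s^1$ hold across $B_\rho$. Hence $\Lambda(\varphi)=(\nabla s^2,\nabla\varphi)$ for solenoidal $\varphi$ supported in $B_{1/4}$. By minimality of $s^2$, the right side depends only on $\varphi|_{B_\rho}$ for solenoidal $\varphi\in H^1_0(B_1)$. So the identity holds for $\varphi=Q_\rho U$. By \eqref{Rr} and \eqref{Q},
\begin{equation}\label{defect}
\|\nabla u\|_2^2-(f,u)=F\cdot U=(\nabla s^2,\nabla Q_\rho U)=\lambda_\rho\big(U\cdot\Pi_bh(0)+o(1)\big).
\end{equation}

\emph{Step 4: choice of the parameters.} If $\mathcal G=SO(2)$, take $a=0$ and $\Pi_b$ close to $-I$. Then $h(0)=U+o(1)$, and \eqref{defect} is negative.

In the other case take $a=\nabla^\perp\psi=(-\partial_2\psi,\partial_1\psi)$, where $\psi\in C_0^\infty(\{|x|>1\})$ is odd in $x_2$. The first component of $(\mathcal M_{(0,1)}a)(0)$ equals
\[
-\frac1{2\pi}\int\psi\,\partial_2^2\big(\sinh(x_2/2)K_0(|x|/2)\big)\,dx .
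\]
The factor multiplying $\psi$ is odd in $x_2$ and does not vanish identically in $\{|x|>1\}$. So we can choose $\psi$ to make this component $-2$. Let $U=(t,\sqrt{1-t^2})$. Since $(\mathcal M_Ua)(0)$ is continuous in $U$, \eqref{h0} allows us to fix $t>0$ so that $t|x||a|\le\delta$ and, for small $r$ and $\rho$,
\[
h_1(0)\le-t/2,\qquad|h(0)|\le2 .
\]
For $\Pi=\operatorname{diag}(4/t,t/4)$ we then have $U\cdot\Pi h(0)\le-2t+t/2<0$. Taking $\Pi_b$ close to $\Pi$, and then $r$ and $\rho$ small, we again make \eqref{defect} negative.

In both cases $v$ is $\mathcal G$-invariant and $|x||v|\le\delta$. The dilation $g\mapsto\rho g(\rho\,\cdot)$ takes the domain to $\{|x|>1\}$, where $(|x|+1)|v|\le2\delta$. Since $\delta$ is arbitrary, the proof is complete.
\end{proof}

\end{document}
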